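\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Farey}{\mathfrak F}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\fan}{\operatorname{fan}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\title{Square summable diamond shears and the Weil--Petersson class:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

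\begin{document}
\maketitle

\begin{abstract}
\v Sari\'c, Wang and Wolfram proved that the Weil--Petersson class lies strictly between the circle homeomorphisms with square summable diamond shears and those with square summable shears. We give a short, self-contained proof. The main observation is that, in the Gans model of the hyperbolic plane, a diamond shear is realized by a linear map of determinant one. Gluing such maps produces the homeomorphism and its quasiconformal extension at the same time. The second inclusion follows from the length--area inequality and a count in the dual tree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Farey$ be the Farey tessellation of the unit disk $\m D$, with vertex set $V$ and edge set $E$. An orientation preserving homeomorphism $h$ of the circle $\m T$ carries $\Farey$ to another tessellation. The \emph{shear function} $s_h\colon E\to\m R$ records how the triangles of the new tessellation are glued, and it determines $h$ up to post-composition by a M\"obius transformation. \v Sari\'c \cite{Saric10,Saric21} determined which functions on $E$ arise from homeomorphisms, and which from quasisymmetric ones.

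\v Sari\'c, Wang and Wolfram \cite{SWW} introduced two $\ell^2$ classes of shear functions. The first is $\mc S=\ell^2(E)$. The second is built from \emph{diamond shears}. A diamond shear of size $t$ at an edge $e$ changes the shears on the four sides of the quadrilateral around $e$ by $t,-t,t,-t$. The class $\mc H$ consists of the shear functions whose diamond shear coordinates $\vartheta\colon E\to\m R$ are square summable; see Section~\ref{sec:prelim}.

These classes are to be compared with the \emph{Weil--Petersson class} $\WP(\m T)$ of \cite{Cui,TT,Shen}. A homeomorphism belongs to it if it has a quasiconformal extension to $\m D$ whose Beltrami coefficient is square integrable for the hyperbolic area. Our purpose is to give a simpler proof of the main theorem of \cite{SWW}.

\begin{thm}[{\cite[Thm.\,1.5]{SWW}}; see Theorems~\ref{thm:HinWP}, \ref{thm:WPinS} and Section~\ref{sec:examples}]\label{thm:main}
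Every $s\in\mc H$ is the shear function of a Weil--Petersson homeomorphism, and every Weil--Petersson homeomorphism has its shear function in $\mc S$. Moreover, neither converse holds:
\[
\mc H\subsetneq\WP(\m T)\subsetneq\{h: s_h\in\mc S\}.
\]
\end{thm}

In \cite{SWW} the first inclusion is proved in stages. Estimates on sums of shears around each vertex, combined with the characterization in \cite{Saric10,Saric21}, show that $s$ comes from a homeomorphism. Following Kahn and Markovic \cite{KM}, this homeomorphism is extended first over the dual tree and then over the complementary cells. The Beltrami coefficient is estimated from explicit formulas for the extension, with a separate treatment of the strips where these sums are large.

We replace all of this by one observation. Project the hyperboloid vertically onto a plane, which gives the model of Gans \cite{Gans}. If the diagonals of an ideal quadrilateral cross at the origin, then \emph{the diamond shear is the linear map which multiplies one diagonal by $\ee^{-t}$ and the other by $\ee^{t}$}. This map is visibly bi-Lipschitz for the hyperbolic metric. It acts on the four sides by translations, so the maps for adjacent quadrilaterals can be glued by isometries. Three rounds of gluing give the following statement, in which no smallness is assumed.

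\begin{prop}[See Proposition~\ref{prop:develop}]\label{prop:intro}
Given a tessellation with bounded shears, any bounded collection $\vartheta$ of diamond shears is realized by a homeomorphism of $\m D$ which is $\exp\big(C\sum_{e\subset\tau}|\vartheta(e)|\big)$-bi-Lipschitz on each triangle $\tau$. Here $C$ depends only on the two bounds.
\end{prop}

Since every ideal triangle has area $\pi$, the inclusion $\mc H\subset\WP(\m T)$ follows at once. The proposition also recovers the theorem of Penner and Sullivan \cite[Thm.\,6.4]{Penner} that bounded $\log\Lambda$-lengths give a quasisymmetric map; see \cite{PS} for a proof using shears. Two ingredients of the gluing come from \cite{SWW}. Diamond shears on arbitrary quadrilaterals are composed there as maps of the circle, and a three-coloring of the edges is used there for the other inclusion.

The second inclusion is deduced in \cite{SWW} from a theorem of Wu \cite{Wu} on the cross-ratio distortion of arbitrary families of disjoint quadrilaterals. We prove it directly. Gr\"otzsch's length--area argument \cite{Ahlfors} bounds each $s_h(e)^2$ by an average of $|\mu|^2$, and a count in the dual tree shows that the averaging densities have a bounded sum. This use of moduli is classical. Martin and Yao \cite{MY} have recently integrated a modulus inequality over a continuous family of quadrilaterals in a similar spirit.

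The proof of Theorem~\ref{thm:main} quotes no result of \cite{SWW,Saric10,Saric21,Wu}. It uses only textbook hyperbolic geometry, the Schwarz--Christoffel formula and the basic properties of quasiconformal maps. For completeness we also derive the two companion results of \cite{SWW}.

\begin{thm}[{\cite[Thms.\,1.4 and 1.6]{SWW}}; see Corollary~\ref{cor:convergence} and Theorem~\ref{thm:holder}]
Convergence of diamond shear coordinates in $\ell^2$ implies convergence in the Weil--Petersson metric. The H\"older class $\mc C^{1,\alpha}$ is contained in $\mc H$ exactly when $\alpha>1/2$.
\end{thm}

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:diamond} we realize diamond shears by linear maps and glue them. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:HinWP}--\ref{sec:examples}. The companion results occupy Sections~\ref{sec:convergence} and~\ref{sec:holder}.

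\section{Preliminaries}\label{sec:prelim}

\subsection{Tessellations and shears}

A \emph{tessellation} is a locally finite tiling of $\m D$ by ideal triangles. Its dual graph is a trivalent tree. We pass freely between $\m D$ and the upper half-plane $\m H$ by $z\mapsto(z-\ii)/(z+\ii)$. In $\m H$, the Farey tessellation has vertices $\m Q\cup\{\infty\}$, and two reduced fractions $p/q$, $p'/q'$ are joined when $|pq'-p'q|=1$.

A \emph{quad} $Q=(a,b,c,d)$ is an ideal quadrilateral with vertices in counterclockwise order and with the distinguished diagonal $(a,c)$. Its \emph{shear} is the M\"obius invariant
\[
s(Q)=\log\frac{|a-b|\,|c-d|}{|b-c|\,|d-a|}.
\]
In $\m H$, with $a=\infty$ and $c=0$, we have $b<0<d$ and $s(Q)=\log(d/|b|)$.

The two triangles containing an edge $e=(a,c)$ of a tessellation form a quad $Q_e=(a,b,c,d)$. We always label its sides
\[
e_1=(a,b),\qquad e_2=(b,c),\qquad e_3=(c,d),\qquad e_4=(d,a).
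\]
The shear function of the tessellation is $e\mapsto s(Q_e)$. It vanishes identically for $\Farey$. For a circle homeomorphism $h$, always assumed orientation preserving, we set $s_h(e)=s(h(Q_e))$ for $e\in E$. Since $s_h$ determines $h$ on the dense set $V$ one triangle at a time, it determines $h$ up to post-composition by a M\"obius transformation. We normalize $h$ to fix $-1,\ii,1$.

\subsection{Diamond shear coordinates}

For a function $\vartheta$ on the edges of a tessellation, the shear function produced by the diamond shears $\vartheta$ is
\begin{equation}\label{eq:Phi}
\Phi(\vartheta)(e)=-\vartheta(e_1)+\vartheta(e_2)-\vartheta(e_3)+\vartheta(e_4).
\end{equation}
For $v\in V$, let $\fan(v)$ be the set of Farey edges at $v$, ordered from left to right once $v$ is sent to $\infty$ in $\m H$. Let $\mc P$ be the set of $s\colon E\to\m R$ whose sums along both halves of every fan converge. For $s\in\mc P$ and $e=(a,c)\in E$, put
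\[
D_v(e)=\sum_{\substack{e'\in\fan(v)\\ e'<e}}s(e')-\sum_{\substack{e'\in\fan(v)\\ e'>e}}s(e')\quad(v=a,c),
\qquad
\Psi(s)(e)=\frac{D_a(e)+D_c(e)}4 .
\]

\begin{df}[See \cite{SWW}]
The \emph{diamond shear coordinate} of $s\in\mc P$ is $\vartheta=\Psi(s)$. We set $\mc S=\ell^2(E)$ and $\mc H=\{s\in\mc P:\Psi(s)\in\ell^2(E)\}$, and we write $h\in\mc H$ when $s_h\in\mc H$.
\end{df}

The only property of $\Psi$ needed for Theorem~\ref{thm:main} is the following identity from \cite{SWW}, which we check directly.

\begin{lem}\label{lem:inverse}
If $s\in\mc P$, then $\Phi(\Psi(s))=s$.
\end{lem}

\begin{proof}
If $e''$ immediately follows $e'$ in $\fan(v)$, then $D_v(e'')-D_v(e')=s(e')+s(e'')$. The sequences $(e_1,e,e_4)$, $(e_3,e,e_2)$, $(e_2,e_1)$, $(e_4,e_3)$ are consecutive in the fans at $a,c,b,d$ respectively. Writing $s_j=s(e_j)$ and grouping the terms by vertex gives
\[
4\,\Phi(\Psi(s))(e)=(s_1+2s(e)+s_4)+(s_3+2s(e)+s_2)-(s_2+s_1)-(s_4+s_3)=4s(e).\qedhere
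\]
\end{proof}

\subsection{Weil--Petersson homeomorphisms}

Let $\dd A$ denote hyperbolic area. A quasiconformal self-map $f$ of $\m D$ extends to a homeomorphism of the closed disk. Its Beltrami coefficient is $\mu=\bar\partial f/\partial f$, and its pointwise dilatation is $K=(1+|\mu|)/(1-|\mu|)$.

\begin{df}
A circle homeomorphism is in $\WP(\m T)$ if it has a quasiconformal extension with $\norm{\mu}_2^2:=\int_{\m D}|\mu|^2\,\dd A<\infty$.
\end{df}

By a theorem of Shen \cite{Shen}, it is equivalent to ask that $h$ be absolutely continuous with $\log h'\in H^{1/2}$. Both descriptions are used in \cite{SWW}. We need the second one only in Section~\ref{sec:holder}.

The term \emph{bi-Lipschitz} refers to the hyperbolic metric unless stated otherwise. An orientation preserving bi-Lipschitz homeomorphism is quasiconformal. On a region where it is $\Lambda$-bi-Lipschitz we have $K\le\Lambda^2$, and therefore
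\begin{equation}\label{eq:mu}
|\mu|=\tanh\big(\tfrac12\log K\big)\le\log\Lambda .
\end{equation}

\section{Diamond shears as linear maps}\label{sec:diamond}

\subsection{A single diamond shear}

In the Gans model, the point $(\xi,\sqrt{1+|\xi|^2})$ of the hyperboloid is represented by $\xi\in\m R^2$. It corresponds to the point $z\in\m D$ with $\xi=2z/(1-|z|^2)$. Restricting the Minkowski form gives the metric
\begin{equation}\label{eq:metric}
|\dd\xi|^2-\frac{(\xi\cdot\dd\xi)^2}{1+|\xi|^2}
=\frac{|\dd\xi|^2+\det(\xi,\dd\xi)^2}{1+|\xi|^2}.
\end{equation}
Regard two distinct points $a,b\in\m T$ as unit vectors. The null vectors $(a,1)$ and $(b,1)$ have Minkowski product $-|a-b|^2/2$, so the unit speed geodesic from $a$ to $b$ is
\begin{equation}\label{eq:geodesic}
r\longmapsto\frac{\ee^{-r}a+\ee^{r}b}{|a-b|}.
\end{equation}

\begin{lem}\label{lem:single}
Let $Q=(a,b,c,d)$ be a quad and let $t\in\m R$. There is an orientation preserving diffeomorphism $\phi$ of $\m D$ such that
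\begin{enumerate}
\item[\textup{(i)}] $\phi$ translates each side of $Q$ along itself by the signed distance $t$, away from the endpoint which that side shares with the diagonal $(a,c)$;
\item[\textup{(ii)}] $\phi$ maps each of the triangles $(a,b,c)$ and $(c,d,a)$ onto itself;
\item[\textup{(iii)}] $\phi$ is $\exp\big(2\ee^{|s(Q)|/2}|t|\big)$-bi-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Move the intersection of the two diagonals to the origin, so that $c=-a$ and $d=-b$. Define a linear map $X$ of $\m R^2$ by $Xa=-a$ and $Xb=b$. In the Gans model, set
\[
\phi=\exp(tX),\qquad\text{so that}\quad\phi(a)=\ee^{-t}a,\quad\phi(b)=\ee^{t}b .
\]
On the four geodesics \eqref{eq:geodesic} from $\pm a$ to $\pm b$, this map replaces $r$ by $r+t$. This is (i). It also preserves the diagonal $\m Ra$. As it depends continuously on $t$, it preserves each component of the complement of these five geodesics, which gives (ii).

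The map $X$ interchanges the orthogonal vectors $b+a$ and $b-a$, and $|b-a|/|b+a|=\ee^{s(Q)/2}$. Hence $\norm X=\ee^{|s(Q)|/2}$, and $\phi$ changes Euclidean lengths by a factor at most $\sigma=\exp(\norm X\,|t|)$. Since $\det\phi=1$, the term $\det(\xi,\dd\xi)^2$ is unchanged. Thus the numerator and the denominator on the right of \eqref{eq:metric} are each multiplied by a factor in $[\sigma^{-2},\sigma^2]$. So $\phi$ is $\sigma^2$-bi-Lipschitz, which is (iii).
\end{proof}

\subsection{Developing a diamond shear function}

\begin{prop}\label{prop:develop}
Let $\mc T$ be a tessellation with shear function $s$, and let $\vartheta$ be a function on its edges. Suppose that $\norm s_\infty+4\norm\vartheta_\infty\le B<\infty$, and put $C=2\ee^{B/2}$. There is an orientation preserving bi-Lipschitz homeomorphism $f$ of $\m D$ such that
\begin{enumerate}
\item[\textup{(i)}] $f(\mc T)$ is a tessellation with shear function $s+\Phi(\vartheta)$;
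\item[\textup{(ii)}] on each triangle $\tau$ of $\mc T$, the map $f$ is $\exp\big(C\sum_{e\subset\tau}|\vartheta(e)|\big)$-bi-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}
Since the dual graph is a trivalent tree, we can color the edges with three colors so that every triangle has one side of each color.

Suppose first that $\vartheta$ is supported on one color, say red. The quads $Q_e$ with $e$ red tile $\m D$, and their adjacency graph is a tree. Let $\phi_e$ be the map of Lemma~\ref{lem:single} for $Q_e$ and $t=\vartheta(e)$. If two tiles $Q_e,Q_{e'}$ share a side $\ell$, then $\phi_e\circ\phi_{e'}^{-1}$ restricts to a translation of $\ell$. Let $T_{e,e'}$ be the M\"obius transformation of $\m D$ extending this translation. Working outwards in the tree, choose M\"obius transformations $M_e$ with $M_{e'}=M_e\circ T_{e,e'}$ for all adjacent tiles, and set
\[
f=M_e\circ\phi_e\quad\text{on }Q_e .
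\]
The definitions agree on each common side $\ell$. Since $T_{e,e'}$ preserves both half-planes bounded by $\ell$, the map $f$ is a local homeomorphism. By Lemma~\ref{lem:single}, it maps triangles onto ideal triangles and satisfies (ii). In particular it distorts lengths by a bounded factor, so the pullback of the hyperbolic metric by $f$ is complete. A local isometry from a complete surface is a covering map, so $f$ is a bi-Lipschitz homeomorphism of $\m D$.

We now compute the new shears. If $e$ is red, then $f(Q_e)=M_e(Q_e)$ has the same shear as $Q_e$, and indeed $\Phi(\vartheta)(e)=0$. If $\ell$ is not red, place $Q_\ell$ in $\m H$ as $(\infty,b,0,d)$, with sides $\ell_1,\dots,\ell_4$. Let $e$ be the red one among $\ell_1,\ell_2$, and let $e'$ be the red one among $\ell_3,\ell_4$. The edges $\ell_1,\ell_4$ meet $\ell$ at $\infty$, and the edges $\ell_2,\ell_3$ meet it at $0$. Since $\vartheta$ vanishes off the red edges, Lemma~\ref{lem:single}(i) gives, for $z\in\ell$,
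\[
\phi_e(z)=\ee^{\vartheta(\ell_2)-\vartheta(\ell_1)}z,\qquad
\phi_{e'}(z)=\ee^{\vartheta(\ell_3)-\vartheta(\ell_4)}z .
\]
Hence $T_{e,e'}(z)=\ee^{\Phi(\vartheta)(\ell)}z$, and $M_e^{-1}\circ f$ maps $Q_\ell$ onto $(\infty,b,0,\ee^{\Phi(\vartheta)(\ell)}d)$. This proves (i).

In general, split $\vartheta$ into three parts according to color. Apply the construction three times, each time to the tessellation produced by the previous round, and compose. All the intermediate shear functions are bounded by $B$, so the same $C$ works in each round. The changes of shear add, and the bi-Lipschitz constants on each triangle multiply.
\end{proof}

By \eqref{eq:mu}, the Beltrami coefficient of $f$ satisfies $|\mu|\le C\sum_{e\subset\tau}|\vartheta(e)|$ on $\tau$. Every triangle has area $\pi$ and every edge lies in two triangles, so
\begin{equation}\label{eq:L2}
\norm\mu_\infty\le3C\norm\vartheta_\infty,\qquad
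\norm\mu_2^2\le\pi C^2\sum_\tau\Big(\sum_{e\subset\tau}|\vartheta(e)|\Big)^2\le6\pi C^2\sum_e\vartheta(e)^2 .
\end{equation}

\section{Relation to the Weil--Petersson class}\label{sec:WP}

\subsection{Proof of \texorpdfstring{$\mc H\subset\WP(\m T)$}{the first inclusion}}\label{sec:HinWP}

\begin{thm}\label{thm:HinWP}
Let $s\in\mc H$ and $\vartheta=\Psi(s)$. Then $s=s_h$ for a circle homeomorphism $h$ which has a quasiconformal extension with
\[
\norm\mu_2^2\le24\pi\,\ee^{4\norm\vartheta_\infty}\sum_{e\in E}\vartheta(e)^2 .
\]
In particular $h\in\WP(\m T)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:develop} to $\Farey$ and $\vartheta$, with $B=4\norm\vartheta_\infty$. The boundary map $h$ of $f$ has $s_h=\Phi(\vartheta)$, which equals $s$ by Lemma~\ref{lem:inverse}. The estimate is \eqref{eq:L2}.
\end{proof}

\subsection{Proof of \texorpdfstring{$\WP(\m T)\subset\mc S$}{the second inclusion}}

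Let $Q=(a,b,c,d)$ be a quad with zero shear. It is M\"obius equivalent to $(1,\ii,-1,-\ii)$, so there is a conformal map $w$ from $\m D$ onto the unit square sending its vertices to the corners. Write the pullback of Lebesgue measure by $w$ as $\rho_Q\,\dd A$. This is a probability measure, and for an absolute constant $c_0$,
\begin{equation}\label{eq:rho}
\rho_Q(z)=c_0\,\delta_z(a,b)\,\delta_z(c,d)=c_0\,\delta_z(b,c)\,\delta_z(d,a),\qquad
\delta_z(a,b):=\frac{(1-|z|^2)\,|a-b|}{|z-a|\,|z-b|}.
\end{equation}
Indeed, $\delta_z(a,b)$ is the length of the chord from $a$ to $b$ after $z$ has been moved to $0$, so all terms are M\"obius invariant. For $Q=(1,\ii,-1,-\ii)$, the identity holds because $w'$ is a multiple of $(1-z^4)^{-1/2}$.

\begin{lem}\label{lem:lengtharea}
Let $h$ have a quasiconformal extension $f$ with Beltrami coefficient $\mu$, and let $k=\norm\mu_\infty<1$. There is a constant $C_k$ such that every quad $Q$ with zero shear satisfies
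\[
s(h(Q))^2\le C_k\int_{\m D}|\mu|^2\rho_Q\,\dd A .
\]
\end{lem}

\begin{proof}
Let $W$ map $\m D$ conformally onto a rectangle $(0,m)\times(0,1)$, so that $g=W\circ f\circ w^{-1}$ sends the corners of the square to the corresponding corners of the rectangle. Integrating along horizontal and vertical segments gives $m\le\iint|g_x|$ and $1\le\iint|g_y|$. Both $|g_x|^2$ and $|g_y|^2$ are at most the dilatation of $g$ times its Jacobian. The Jacobian has integral $m$, and the dilatation has integral $\overline K:=\int K\rho_Q\,\dd A$. By Cauchy--Schwarz, $m^2\le m\overline K$ and $1\le m\overline K$. Therefore
\begin{equation}\label{eq:modulus}
|\log m|\le\overline K-1\le\frac2{1-k}\int_{\m D}|\mu|\,\rho_Q\,\dd A\le\frac2{1-k}.
\end{equation}

Put $s=s(h(Q))$. The Schwarz--Christoffel formula for $(\infty,-1,0,\ee^s)$ gives the classical expression $|\log m|=|F(s)|$, where
\[
F(s)=\log\frac{\mc K\big(1/(1+\ee^{-s})\big)}{\mc K\big(1/(1+\ee^{s})\big)},\qquad
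\mc K(\kappa)=\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1-\kappa\sin^2\theta}} .
\]
Since $\mc K'>0$ and $\mc K(\kappa)\to\infty$ as $\kappa\to1$, the function $F$ is a diffeomorphism of $\m R$ fixing $0$. Its inverse is Lipschitz on $[-\frac2{1-k},\frac2{1-k}]$. The lemma follows from \eqref{eq:modulus} and Cauchy--Schwarz.
\end{proof}

\begin{lem}\label{lem:overlap}
For every $z\in\m D$ we have $\sum_{e\in E}\rho_{Q_e}(z)\le12\pi^2c_0$.
\end{lem}

\begin{proof}
Fix a Farey triangle $\tau_0$. At most one side of $Q_e$ separates $Q_e$ from $\tau_0$, so we can choose two opposite sides of which neither does. Let $I_e,J_e\subset\m T$ be the arcs lying behind these two sides, and let $\omega_z$ be harmonic measure seen from $z$. A chord is shorter than the arc it subtends, so \eqref{eq:rho} gives
\[
\rho_{Q_e}(z)\le4\pi^2c_0\,\omega_z(I_e)\,\omega_z(J_e).
\]
For distinct $x,y\in\m T\smallsetminus V$, the paths in the dual tree from $\tau_0$ to $x$ and to $y$ have a last common triangle $\tau$. If $(x,y)\in I_e\times J_e$, both paths pass through $Q_e$ and they leave it through different sides. Hence $\tau\subset Q_e$, that is, $e$ is one of the three sides of $\tau$. Thus $\sum_e\mathbf 1_{I_e\times J_e}\le3$ almost everywhere. Integrating against $\omega_z\otimes\omega_z$ finishes the proof.
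\end{proof}

\begin{thm}\label{thm:WPinS}
If $h\in\WP(\m T)$, then $s_h\in\mc S$.
\end{thm}

\begin{proof}
Farey quads have zero shear, so Lemmas~\ref{lem:lengtharea} and~\ref{lem:overlap} give
\[
\sum_{e\in E}s_h(e)^2\le C_k\int_{\m D}|\mu|^2\sum_{e\in E}\rho_{Q_e}\,\dd A\le12\pi^2c_0\,C_k\norm\mu_2^2 .\qedhere
\]
\end{proof}

\subsection{Counterexamples: both inclusions are strict}\label{sec:examples}

We work in $\m H$. The first example is the one used in \cite{SWW}, and the second is a variant of the map $x\log|x|-x$ used there. We verify both from the definition of $\WP(\m T)$.

\begin{ex}[Square summable shears, but not Weil--Petersson]
Let $h(x)=x$ for $x\le0$ and $h(x)=2x$ for $x\ge0$. Then $s_h$ is supported on the single edge $(0,\infty)$, so $s_h\in\mc S$. The quads $Q_r=(\infty,-r,0,r)$ have zero shear, and $s(h(Q_r))=\log2$ for all $r>0$. By \eqref{eq:rho}, we have $\rho_{Q_r}\le4c_0$, and $\rho_{Q_r}\to0$ pointwise as $r\to\infty$. If $h$ had an extension with $\norm\mu_2<\infty$, then Lemma~\ref{lem:lengtharea} and dominated convergence would give $\log2=0$.
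\end{ex}

\begin{ex}[Weil--Petersson, but not in $\mc H$]
Let $u(x)=\frac1{10}\log(1+x^2)$ and
\[
G(x+\ii y)=x+\ii y+u(x)+\tfrac{\ii}{2}\,u'(x)\sin2y .
\]
Since $|u'|\le\frac1{10}$ and $|u''|\le\frac15$, the map $G-\mathrm{Id}$ has Euclidean Lipschitz constant less than $\frac12$. So $G$ is a quasiconformal homeomorphism of $\m C$ with $|\partial G|\ge\frac12$. It preserves the lines $y=0$ and $y=\pi$, and hence the strip between them. On this strip $\dd A=\dd x\,\dd y/\sin^2y$, and
\[
\bar\partial G=\big(u'(x)\sin y+\tfrac{\ii}{2}\,u''(x)\cos y\big)\sin y .
\]
As $u',u''\in L^2(\m R)$, we get $\norm\mu_2<\infty$. Conjugating by the exponential map shows that
\[
h(x)=x\,(1+\log^2|x|)^{1/10}
\]
is Weil--Petersson. Along $\fan(\infty)$,
\[
\sum_{j=1}^ns_h\big((j,\infty)\big)=\log\frac{h(n+1)-h(n)}{h(1)-h(0)} .
\]
If these sums converged, we would have $h(n)=O(n)$, which is false. So $s_h\notin\mc P$, and in particular $h\notin\mc H$.
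\end{ex}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Convergence in the Weil--Petersson metric}\label{sec:convergence}

We quote two standard facts from \cite[Ch.\,1]{TT}. The Weil--Petersson metric is invariant under right composition. Normalized homeomorphisms converge to the identity in this metric if they have extensions with $\norm{\mu_n}_\infty+\norm{\mu_n}_2\to0$.

\begin{cor}\label{cor:convergence}
Let $h_n,h\in\mc H$ have diamond shear coordinates $\vartheta_n,\vartheta$. If $\vartheta_n\to\vartheta$ in $\ell^2(E)$, then $h_n\to h$ in the Weil--Petersson metric.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:develop} to the tessellation $h(\Farey)$ and the function $\vartheta_n-\vartheta$, with $B$ independent of $n$. The image tessellation has shear function $s_h+\Phi(\vartheta_n-\vartheta)=s_{h_n}$, so after normalization the resulting map extends $h_n\circ h^{-1}$. By \eqref{eq:L2}, its Beltrami coefficient satisfies $\norm{\mu_n}_\infty+\norm{\mu_n}_2=O(\norm{\vartheta_n-\vartheta}_{\ell^2})$.
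\end{proof}

\section{H\"older classes}\label{sec:holder}

For $\alpha\in(0,1]$, let $\mc C^{1,\alpha}$ be the class of circle diffeomorphisms for which $\log h'$ is $\alpha$-H\"older. The argument in this section follows \cite[Sec.\,4]{SWW}, with one shortcut. The next lemma lets us use the analytic formula for diamond shears without first deriving it from $\Psi$.

\begin{lem}\label{lem:converse}
If $\vartheta\in\ell^2(E)$, then $\Phi(\vartheta)\in\mc H$ and $\Psi(\Phi(\vartheta))=\vartheta$.
\end{lem}

\begin{proof}
To each triangle with a vertex at $a$, assign the sum of $\vartheta$ over its two sides at $a$ minus the value of $\vartheta$ on its third side. These numbers tend to $0$ at both ends of $\fan(a)$. For $e=(a,c)$, the triangles just before and just after $e$ receive
\[
p_-=\vartheta(e)+\vartheta(e_1)-\vartheta(e_2),\qquad p_+=\vartheta(e)+\vartheta(e_4)-\vartheta(e_3),
\]
and $\Phi(\vartheta)(e)=p_+-p_-$. So the sums along the fan telescope, $\Phi(\vartheta)\in\mc P$, and $D_a(e)=p_-+p_+$. The formula for $D_c(e)$ is obtained by the exchanges $e_1\leftrightarrow e_3$ and $e_2\leftrightarrow e_4$. Adding the two gives $D_a(e)+D_c(e)=4\vartheta(e)$.
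\end{proof}

\begin{thm}\label{thm:holder}
The inclusion $\mc C^{1,\alpha}\subset\mc H$ holds exactly when $\alpha>1/2$.
\end{thm}

\begin{proof}
Let $h\in\mc C^{1,\alpha}$ with $\alpha>1/2$. For $(a,b)\in E$, define
\[
\vartheta\big((a,b)\big)=\frac12\log|h'(a)h'(b)|-\log\frac{|h(a)-h(b)|}{|a-b|}.
\]
The derivatives cancel in \eqref{eq:Phi}, leaving $\Phi(\vartheta)=s_h$. Apply the mean value theorem to arc lengths, and note that the ratio of a short arc to its chord is $1+O(|a-b|^2)$. This gives $\vartheta((a,b))=O(|a-b|^\alpha)$. By Lemma~\ref{lem:converse}, it remains to show that $\sum_{(a,b)\in E}|a-b|^r<\infty$ for $r=2\alpha>1$.

Represent the endpoints of an edge by vectors $v,w\in\m Z^2$ with $\det(v,w)=1$ and $|v|\le|w|$. Then $|a-b|=2/(|v||w|)$. For fixed $v$, the solutions of $\det(v,w)=1$ are $w=w_0+nv$ with $n\in\m Z$, where $w_0$ is a shortest solution. They satisfy $|w|\ge(|n|-\frac12)|v|$, so those with $|w|\ge|v|$ have $|w|\ge(|n|+1)|v|/3$. The sum is therefore at most a constant times
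\[
\sum_{n\in\m Z}(|n|+1)^{-r}\sum_{v\in\m Z^2\smallsetminus\{0\}}|v|^{-2r}<\infty .
\]

Conversely, the function $\sum_{n\ge1}2^{-n/2}\cos(2^n\theta)$ is $\frac12$-H\"older and is not in $H^{1/2}$. Up to an additive constant, it equals $\log|h'(\ee^{\ii\theta})|$ for a diffeomorphism $h$, which lies in $\mc C^{1,\alpha}$ for every $\alpha\le1/2$. By Shen's theorem $h\notin\WP(\m T)$, so $h\notin\mc H$ by Theorem~\ref{thm:HinWP}.
\end{proof}

\end{document}
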